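# When does a bordered Legendrian open book obstruct weak fillings?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niederkrüger proved that a plastikstufe obstructs semipositive strong fillings. Massot, Niederkrüger and Wendl extended this to bordered Legendrian open books (bLobs) and to weak fillings whose symplectic form is exact on the bLob. We show that it suffices for the form to vanish on π₂ of a page. We then show that this hypothesis cannot be dropped: in every odd dimension at least 7 there is a weakly fillable closed contact manifold containing a bLob. In particular, a bLob does not imply overtwistedness.

## 1. Introduction

Let (M, ξ = ker α) be a closed contact manifold of dimension 2n+1. A compact symplectic manifold (W, ω) with oriented boundary M is a *weak filling* if α∧(ω+τ dα)ⁿ > 0 on M for all τ ≥ 0 [MNW]. It is *semipositive* if no A ∈ π₂(W) has ω(A) > 0 and 2−n ≤ c₁(A) < 0.

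A *bLob* is a compact connected (n+1)-dimensional submanifold N ⊂ M with nonempty Legendrian boundary, together with:

- a nonempty closed codimension 2 submanifold B ⊂ int N, the *binding*;
- a fibration θ: N∖B → S¹ that is the angular coordinate on a neighbourhood B×D², and whose fibres, the *pages*, are Legendrian and transverse to ∂N.

We require ξ to be transverse to N away from B∪∂N. In the normalisation of [MNW, BEM], a plastikstufe with core S is the bLob D²×S.

### Previous results

- Niederkrüger [N1]: a plastikstufe excludes semipositive strong fillings.
- Massot–Niederkrüger–Wendl [MNW, Theorem 4.4]: a bLob N excludes semipositive weak fillings for which ω|_N is exact.
- Schmaltz–Suhr–Zehmisch [SSZ]: a bLob that lies in a ball and has w₂(N∖B) = 0 excludes all weak fillings.
- Borman–Eliashberg–Murphy [BEM]: every overtwisted manifold contains a plastikstufe with toric core that lies in a ball. So weakly fillable manifolds are tight.
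- Converses for special plastikstufes are proved in [CMP, CN]. Huang [H] obtains overtwistedness from any plastikstufe, from any bLob in dimension 5, and from bLobs whose page is a closed manifold times a surface. The authors of [CN] find parts of that proof unclear, and we do not use it.

To my knowledge it has remained open whether every bLob forces overtwistedness, and whether the exactness hypothesis in [MNW] can be removed.

### New results

**Theorem A.** *If (M, ξ) contains a bLob with page P, then it has no semipositive weak filling (W, ω) such that ω vanishes on π₂(P).*

This contains the theorems of [N1] and [MNW]. It puts no condition on the class of ω when the page is aspherical, whatever H²(N; ℝ) is.

**Theorem B.** *For every n ≥ 3 there is a closed connected contact (2n+1)-manifold that contains a bLob and has a semipositive weak filling. In particular, it is tight.*

The closed page in Theorem B is (S¹×D² minus two open balls)×Tⁿ⁻³. Its boundary components are not all diffeomorphic, so there is no conflict with [H].

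For n ≤ 2, pages are aspherical and all fillings are semipositive. Together the theorems give:

**Corollary.** *A weakly fillable closed contact (2n+1)-manifold containing a bLob exists if and only if n ≥ 3.*

Theorem A keeps the semipositivity assumption. The bLobs of Theorem B are not plastikstufes and do not lie in a ball.

### The construction

We start with an immersed plastikstufe in the standard S⁵, following Niederkrüger–Presas [NP], and remove two balls to make it embedded. We place the two new boundary spheres on contact 3-spheres Δ₁, Δ₂. A conic bundle degenerating along Δ₁∪Δ₂ then closes the holes.

Each Δᵢ bounds a symplectic hypersurface in the ball, but we cannot control how these two hypersurfaces meet. A non-exact deformation places them at different levels of a moment map, which makes their intersections harmless. This last idea is inspired by Seidel's observation that the squared Dehn twist on T\*S² becomes trivial after a non-exact deformation [S].

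Standard neighbourhood and isotopy theorems of contact topology are used as in [G]. We write λ₀ = ½Σ(qⱼdpⱼ − pⱼdqⱼ) on any ℂᵐ with coordinates qⱼ+ipⱼ.

## 2. Proof of Theorem A

Suppose such a filling exists, and put N° = N∖(B∪∂N). Orient θ so that α|_{N°} is a positive multiple of dθ.

By the weak filling condition we may attach the collar ([0,T]×M, ω|_M + d(tα)). After substituting t = Ts and dividing by T, its form is d(sα) + T⁻¹ω|_M. So any fixed almost complex structure on [½,1]×M tamed by d(sα) is tamed by ω when T is large. Near the new boundary we can therefore use the almost complex structure J that [MNW] use for strong fillings. We extend it to a tame structure on W.

We need the following facts from the proof of [MNW, Theorem 4.4]; see also [N1, N2]. Exactness is used there only to normalise the collar and to bound the energy.

1. M is the regular zero set of a strictly plurisubharmonic function h ≤ 0 defined near M, and −dh∘J restricts to a positive contact form for ξ. The submanifold N° is totally real.
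2. There is a Bishop family of regular holomorphic discs whose boundaries foliate a punctured neighbourhood of B in N. They have θ-degree 1 and Maslov index 2. Any disc of degree 1 with boundary on N that comes sufficiently close to B belongs to this family. Nonconstant discs with boundary on N avoid a fixed neighbourhood of ∂N.
3. Take a generic such J and a generic embedded arc γ in a page, running from B to ∂N. The discs of degree 1 and Maslov index 2 with a boundary marked point on γ form a 1-manifold. By semipositivity, every sequence in it with bounded energy E(u) = ∫u\*ω has a subsequence that converges in this manifold or tends to the Bishop end.

The component containing the Bishop end is thus a line {u_s}, with that end at s = −∞, and E(u_s) is unbounded as s → +∞. For s ≥ 0 the boundaries lie in a compact codimension 0 submanifold K ⊂ N°. We obtain a contradiction by bounding the energy.

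The key is a bound on boundary length that does not involve the energy. It uses barriers, in the spirit of Bedford–Gaveau [BG].

**Lemma 1.** *There is a constant C such that every J-holomorphic disc u with boundary in K satisfies |∂_φu| ≤ C dθ(∂_φu) along the unit circle.*

*Proof.* Compose h with a convex function so that it is plurisubharmonic on all of W and unchanged near M. Choose finitely many functions gⱼ that vanish on N, are supported where h is strictly plurisubharmonic, and whose differentials span the conormal bundle of N in W along K.

For small c > 0, all the functions h ± cgⱼ are plurisubharmonic. Their compositions with u are subharmonic and vanish on the unit circle, so their outward derivatives there are nonnegative. Since ∂_r u = −J∂_φu, this gives

c |dgⱼ(J∂_φu)| ≤ −dh(J∂_φu) ≤ C′ dθ(∂_φu).

As N° is totally real of half dimension, v ↦ maxⱼ|dgⱼ(Jv)| is a norm on TN|_K. ∎

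So the boundary loops of the u_s, for s ≥ 0, have length at most 2πC.

The fibration θ gives π₂(N°) = π₂(P). By the Hurewicz theorem and our hypothesis, ω therefore has a primitive β on the universal cover of N°. Parametrise the discs so that u_s(1) ∈ γ, and lift (s,φ) ↦ u_s(e^{iφ}) to a map ℓ from [0,∞)×[0,2π] to this cover. By Stokes' theorem,

E(u_s) − E(u₀) = ± ∫_{∂([0,s]×[0,2π])} ℓ\*β.

The sides φ = 0 and φ = 2π run inside two fixed lifts of a compact subarc of γ. On these arcs β is exact, so their contributions are bounded independently of s.

The other two sides are lifts of paths in K of length at most 2πC, starting in a fixed compact set. They stay in a fixed compact set, on which β is bounded. Hence E(u_s) is bounded, a contradiction. ∎

## 3. A plastikstufe with two holes in S⁵

Let D = {r ≤ π} be the disc with polar coordinates (r,θ), and let Q = D×S¹. The circle acts on Q by rotating θ.

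**Proposition 2.** *There are disjoint rotation-invariant closed balls C₁, C₂ ⊂ int Q, each meeting the core in an interval, with the following properties. The manifold N₀ = Q∖int(C₁∪C₂) embeds in the standard S⁵ so that the contact form restricts to a positive multiple of r sin r dθ. Moreover, there are contact submanifolds Δ₁, Δ₂ ⊂ S⁵ such that:*

*(i) each Δᵢ is isotopic through contact submanifolds to S⁵∩ℂ²;*

*(ii) Δᵢ∩N₀ = Hᵢ := ∂Cᵢ, and every loop in N₀∖Hᵢ has linking number zero with Δᵢ;*

*(iii) Γ = Δ₁∩Δ₂ is a finite union of circles. Near each of them there are coordinates (φ,u,v) ∈ S¹×ℂ² in which ξ = ker(dφ+λ₀) and Δᵢ = {ℓᵢ(u,v) = 0}, for independent complex linear forms ℓ₁, ℓ₂.*

*Proof.* **Step 1: an immersed plastikstufe.** Overtwisted 3-spheres embed as contact submanifolds in the standard S⁵ (Mori; see [EF]). By the neighbourhood theorem for contact submanifolds, S⁵ contains an open set

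O = Y×{w ∈ ℂ : |w| < δ}, with contact form α_ot + λ₀.

Here α_ot = cos r dz + r sin r dθ, and Y is a rotation-invariant neighbourhood of D×{0} in ℝ³.

Take the figure eight γ(τ) = δ′(sin τ + i sin 2τ), with δ′ small, and put z(τ) = −∫₀^τ γ\*λ₀. The function z is periodic, with z(0) = 0 ≠ z(π). If Φ is the Reeb flow of α_ot, then

ι(x,τ) = (Φ^{z(τ)}(x,0), γ(τ))

is an equivariant immersion Q → O that pulls the contact form back to r sin r dθ.

The flow Φ preserves r. Its speed in the z-direction is (sin r + r cos r)/(r + sin r cos r), which vanishes on [0,π] only at one interior value r₀. So the only self-intersection of ι identifies the circles {r = r₀, τ = 0} and {r = r₀, τ = π}.

Let E = (O∩{0<r<π})/S¹. Dividing the contact form by r sin r gives dθ + λ_E, where dλ_E is symplectic. The annulus A = (Q∩{0<r<π})/S¹ is immersed in E as a Lagrangian with one double point. Call its preimages p₊ and p₋.

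Invariant contact 3-manifolds correspond to symplectic surfaces in E. Compactly supported isotopies through symplectic surfaces give isotopies through contact submanifolds, supported away from ι(∂Q).

**Step 2: two small spheres.** Near a point of the core there are coordinates (z,w₁,w₂) with

ξ = ker(dz+λ₀), ι(Q) = {z = 0, w₂ ∈ ℝ},

in which the circle rotates w₁. This is the normal form of [N1, Proposition 4]. Here it is obtained equivariantly by straightening γ and dividing the form by cos r.

The sphere {z = 0, |w₁|²+|w₂|² = c²} is an invariant contact submanifold that meets ι(Q) in the boundary of a ball. It satisfies (i): after a contact dilation the Cayley transform takes it to a linear sphere, and small Darboux balls are all isotopic.

Choose two disjoint small spheres Δ₁, Δ₂ of this kind, with balls C₁, C₂. Let Sᵢ ⊂ E and cᵢ ⊂ A be their quotients, and let hᵢ be the arc bounding cᵢ. We now modify these objects, keeping their names.

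**Step 3: removing the double point.** Choose an arc in A from h₁ to p₊ that avoids p₋ and c₂. Push h₁ across p₊ by an isotopy supported in a thin neighbourhood of this arc. That neighbourhood is an embedded Lagrangian, so the isotopy extends to a Hamiltonian isotopy of E preserving it and supported nearby. Apply this isotopy to S₁.

Now p₊ ∈ int c₁, so ι embeds Q∖int C₁. Also S₁∩S₂ is still empty. After a small perturbation away from h₁, the surface S₁ meets A∖c₁ in finitely many transverse points e₁,…,e_m. None of them is p₋ or lies in c₂.

Join these points to h₂ by disjoint arcs in A∖(c₁∪{p₋}) that meet c₂ only at their endpoints. Let each arc leave h₂ in the direction symplectically orthogonal to S₂. The remaining steps take place near one arc at a time.

**Step 4: a chart along the arc.** After C¹-small isotopies of S₁ and S₂, there are Darboux coordinates u = q₁+ip₁, v = q₂+ip₂ on

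𝒰 = {|u| < 3R, |p₂| < 3R, −1−3R < q₂ < 3R}

in which

A = ℝ², S₂ = {v = −1}, c₂ = {q₂ ≤ −1} ⊂ ℝ², S₁ = {v = iq₁}.

To see this, take a Weinstein chart in which the arc is {q₁ = 0, −1 ≤ q₂ ≤ 0} and h₂ = {q₂ = −1}. Near each endpoint we may apply a shear (q,p) ↦ (q+Sp, p) with S symmetric. At the endpoint on h₂, such a shear makes TS₂ the u-plane, by the choice of the direction of the arc. At the other endpoint, TS₁ = {q = Lp} with L₁₂ ≠ L₂₁. A shear and a symplectic rescaling of (q₁,p₁) turn this into {q₁ = p₂, q₂ = 0}.

Finally, cut off the higher order terms of the two surfaces, viewing S₂ as a graph over u and S₁ as a graph over p. This does not change their intersections with ℝ². Then take R small.

**Step 5: bringing the surfaces close together.** Let 0 < η ≪ R. Consider the Hamiltonian p₂χ₁(u)χ₂(q₂)χ₃(p₂), compactly supported in 𝒰. The cutoffs take values in [0,1] and equal 1 on the box defined like 𝒰 with 2R in place of 3R. We take χ₃ nonincreasing in |p₂|.

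The flow preserves ℝ², satisfies dq₂/dt ≤ 1, and is the unit speed translation in q₂ on the smaller box. Apply its time 1−η map to S₂ and c₂. Then S₂∩𝒰 ⊂ {q₂ ≤ −η}. In the box

𝒰′ = {|u| ≤ R, |v+η| ≤ R}

we have exactly S₂ = {v = −η} and c₂ = {q₂ ≤ −η}.

Next isotope S₁ to {v = i s(u)q₁}, where 0 < s ≤ 1, with s = η for |u| ≤ R and s = 1 for |u| ≥ 2R. All graphs of this kind are symplectic, lie in {q₂ = 0}, and meet ℝ² only at the origin. So S₁ and S₂ are still disjoint.

**Step 6: crossing.** We now return to dimension 5 and give up the symmetry of Δ₁. Put v′ = v+η and 𝒯 = S¹×{|u| ≤ R}. For a suitable angle coordinate φ, the preimage of 𝒰′ is 𝒯×{|v′| ≤ R}, with contact form

α_𝒯 + λ₀(v′), where α_𝒯 = dφ + λ₀(u).

In this set Δ₂ = 𝒯×{0}, and Δ₁ is the graph of ηG₀, where G₀ = 1+iq₁.

Let G₁ = b(|u|) + iq₁, where b = −1 near 0, b = 1 near R, and b has a single, simple zero. Then G₁ vanishes transversally along two circles, both disjoint from {p₁ = 0}. Orient them as preimages under G₁.

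Every oriented knot is isotopic, within any neighbourhood of itself, to a positively transverse knot. Composing G₁ with a diffeomorphism supported near the two circles, we make its zero set positively transverse. Each zero circle then has coordinates (φ′,u′) with

α_𝒯 = e^{2κ}(dφ′+λ₀(u′))

for some function κ. These coordinates can induce any prescribed framing, and we take the framing given by our function. Its normal derivative is then homotopic to that of e^κu′. So we can make it equal to e^κu′ near the circle without creating new zeros.

Call the result G. It does not depend on η, and it equals G₁ near ∂𝒯 and near {p₁ = 0}.

For small η, the graphs of η((1−t)G₀+tG), 0 ≤ t ≤ 1, are C¹-close to 𝒯×{0}. Hence they are contact submanifolds. They agree near ∂𝒯, so we may replace Δ₁ by the graph of ηG.

This graph meets ι(Q) = {u, v′ real} only where u = 0 and v′ = −η, which lies in the interior of C₂. So the unwanted intersection with N₀ has disappeared.

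The new intersections of Δ₁ with Δ₂ are the zeros of G. Near them put v″ = e^{−κ}v′. The contact form becomes e^{2κ}(dφ′+λ₀(u′,v″)), and

Δ₂ = {v″ = 0}, Δ₁ = {v″ = ηu′}.

This is the model in (iii).

After all arcs have been treated, Δᵢ∩N₀ = Hᵢ. All our isotopies were through contact submanifolds and avoided ι(∂Q). So (i) holds, and loops in ∂Q have linking number zero with each Δᵢ. These loops generate π₁(N₀∖Hᵢ), which proves (ii). ∎

## 4. Defining functions

For a complex function f on a symplectic manifold, write [f] = {Re f, Im f} for the Poisson bracket. The sign is chosen so that [f] = Σ|∂f/∂zⱼ|² for holomorphic f on ℂᵐ. We call f *homogeneous* if f(√t p) = t f(p).

View ℂ³∖{0} as the symplectisation of S⁵. Each chart in (iii) gives conical coordinates

(t,φ,U,V) = (t, φ, √t u, √t v), with λ₀ = t dφ + λ₀(U,V),

on a set {t > 0, |U|²+|V|² < δt}. We shrink these *Γ-charts* so that they are disjoint from one another and from the cone over N₀. This is possible because Γ∩N₀ = H₁∩H₂ = ∅.

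**Lemma 3.** *There are smooth functions f₁, f₂: ℂ³ → ℂ, homogeneous for |w| ≥ 1, such that:*

*(a) [fᵢ] > 0 on fᵢ⁻¹(0), and fᵢ⁻¹(0)∩S⁵ = Δᵢ;*

*(b) fᵢ|_{N₀} is real and nonnegative, with nonzero derivative along Hᵢ;*

*(c) in each sufficiently thin Γ-chart, fᵢ = √t e^{i jᵢφ} ℓᵢ(U,V) for |w| ≥ 1, with integers jᵢ depending on the chart.*

*Proof.* By (i), a contact isotopy of S⁵ takes S⁵∩{w₃ = 0} to Δᵢ. Lift it to ℂ³∖{0} and cut off its Hamiltonian very near the origin. Use the resulting symplectomorphism to transport a positive multiple of w₃ that equals |w|w₃ outside a tiny ball. This gives a function satisfying (a) that is homogeneous for |w| ≥ ½.

Any homotopy of fᵢ|_{S⁵} through functions cutting out Δᵢ transversally can be inserted in the shell ½ ≤ |w| ≤ 1. This preserves (a), because the zero set and its coorientation do not change. It therefore suffices to achieve (b) and (c) by such homotopies.

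Near a component of Γ, the normal derivatives of fᵢ and ℓᵢ along Δᵢ differ by a map from a solid torus to GL⁺(2,ℝ). This map is homotopic to e^{i jᵢφ} for some integer jᵢ. A homotopy supported near Γ thus achieves (c).

Along Hᵢ we have TN₀ ≠ TΔᵢ, since α∧dα vanishes on the first space and not on the second. Let gᵢ ≥ 0 be a function on N₀ vanishing exactly on Hᵢ, to first order. Then fᵢ/gᵢ is smooth and nowhere zero on N₀. By (ii) it has a logarithm kᵢ. Extend kᵢ to S⁵ so that it vanishes near Γ, and replace fᵢ by e^{−kᵢ}fᵢ. This achieves (b). ∎

## 5. The example in dimension 7

On ℂ⁷ = ℂ³×ℂ⁴ use coordinates (w,x₁,y₁,x₂,y₂), and put

aᵢ = |xᵢ|²+|yᵢ|², a = a₁+a₂, μᵢ = ½(|xᵢ|²−|yᵢ|²), μ = μ₁−μ₂.

The function μ generates an action of a circle 𝕋, with weights (1,−1,−1,1) on ℂ⁴.

Choose a smooth function ν on ℂ³ with ν = |w|² for |w| ≥ 1 and ½ ≤ ν ≤ 1 for |w| ≤ 1. Let χ be a cutoff function of a/ν, equal to 1 for a/ν ≤ 6 and to 0 for a/ν ≥ 7. For ε > 0 define F = (F₁,F₂) by

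**Fᵢ = xᵢyᵢ − ε χ fᵢ(w).**

The map F is 𝕋-invariant. It is homogeneous outside the compact set Z = {|w| ≤ 1, a ≤ 7}.

### 5.1 Regions to be cut out

The points of F⁻¹(0) with a = 0 that lie over Γ are fixed by 𝕋, and we will remove them. On (Γ-chart)×ℂ⁴, for a large integer k depending on the chart, let

m = k(|U|²+|V|²) + ½Σᵢ(k|xᵢ|² + (k−jᵢ)|yᵢ|²) − t.

This function generates a circle action that preserves λ₀ and commutes with 𝕋. The action translates φ with speed −1, so it is free. It has weight 2k on U and V, weight k on xᵢ, and weight k−jᵢ on yᵢ.

Fix t₀ such that t ≥ t₀ implies |w| > 1 in the charts. On the cone L = {m ≤ 0} we have |U|²+|V|² ≤ t/k and a ≤ 4t/k. So for large k:

- L is closed in ℂ⁷∖{0};
- χ = 1 near L∩{t ≥ t₀};
- L∩{μ = 1} ⊂ {t > t₀}, because μ = 1 implies a ≥ 2.

Near L∩{t > t₀}, Lemma 3(c) shows that Fᵢ has weight 2k−jᵢ. So the action preserves F⁻¹(0) there.

Choose a positive, homogeneous, 𝕋-invariant smooth function ρ on ℂ⁷∖{0} that equals t near each L. Choose Λ > t₀ so that {ρ ≥ Λ} misses Z. Let

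K = {μ = 1, ρ ≤ Λ} ∪ {0 ≤ μ ≤ 1, ρ = Λ}.

This set is compact, and none of these choices depends on ε.

### 5.2 The zero set is symplectic

**Lemma 4.** *For small ε, at every point of K∩F⁻¹(0),*

[ζ₁F₁+ζ₂F₂] > 0 *for all ζ ∈ ℂ²∖{0}.*  (∗)

*Proof.* Otherwise there is a sequence of counterexamples with ε → 0, whose points converge to some p ∈ K and whose unit vectors converge to some ζ.

At p we have xᵢyᵢ = 0. Hence aᵢ = 2|μᵢ| and |a₁−a₂| ≤ 2. Passing to the limit in the failed inequality gives Σaᵢ|ζᵢ|² ≤ 0. So some aᵢ vanishes at p, and a ≤ 2 < 6ν. Thus χ = 1 near p, and far along the sequence the failed inequality reads

a₁|ζ₁|² + a₂|ζ₂|² + ε²[ζ₁f₁+ζ₂f₂] ≤ 0.

This has two consequences. First, [ζ₁f₁+ζ₂f₂] ≤ 0 in the limit. Second, if the limit ζᵢ is nonzero, then along the sequence

2ε|fᵢ| = 2|xᵢyᵢ| ≤ aᵢ = O(ε²),

so aᵢ = fᵢ = 0 at p.

If only one ζᵢ is nonzero, these two facts contradict Lemma 3(a).

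If both are nonzero, then a = μ = 0 at p. Hence ρ = Λ and |w| > 1, and w lies in the cone over Γ. By Lemma 3(c), d(ζ₁f₁+ζ₂f₂) is there a nonzero complex linear form in (U,V). Its bracket is positive, which is again a contradiction. ∎

Fix such an ε. By homogeneity, (∗) holds on all of F⁻¹(0)∩{μ = 1}.

Where (∗) holds, the differentials of the four real components of F are independent, and the Poisson form is nondegenerate on their span. Indeed, each nontrivial real combination is some d Re(ζ·F), and it pairs nontrivially with d Im(ζ·F). So F⁻¹(0) is a symplectic submanifold at these points.

Let X be the open subset of F⁻¹(0) where (∗) holds, with the origin and the sets L∩{t ≤ t₀} removed. It is a symplectic 10-manifold containing F⁻¹(0)∩K and F⁻¹(0)∩{μ = 1}.

Form the symplectic cut X̄ [L]: for each Γ-chart, delete {m < 0} and collapse the circle orbits in {m = 0}. The result is smooth because the actions are free. The functions μ and ρ and the 𝕋-action descend to X̄. Near {ρ ≥ Λ}, the form λ₀ and the dilations also descend, because the cut is the reduction of X×ℂ at the zero level of the homogeneous moment map m − ½|z|².

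The group 𝕋 acts freely on X̄∩{μ = 1} and on X̄∩{ρ ≥ Λ}. Indeed, points of X with a = 0 and ρ ≥ Λ lie over Γ and have been deleted. Where a > 0 the action is free. It stays free after collapsing, since 𝕋 fixes φ while the collapsed circles act freely on φ.

### 5.3 The contact manifold and its filling

The hypersurface X̄∩{ρ = Λ} is transverse to the Liouville field, so λ₀ is a contact form on it. It carries a free 𝕋-action preserving λ₀, with moment map μ. Its part with 0 ≤ μ ≤ 1 is compact. Therefore

M_σ = (X̄∩{ρ = Λ, μ = σ})/𝕋, 0 ≤ σ ≤ 1,

is a smooth family of closed 7-manifolds. We identify them all with M := M₀. The form dλ₀ induces 2-forms ω_σ on M that depend smoothly on σ. By contact reduction, λ₀ induces a contact form α on M, with dα = ω₀.

For T ≥ 1, symplectic reduction gives a compact symplectic 8-manifold

W_T = (X̄∩{μ = 1, ρ ≤ TΛ})/𝕋.

Dilation identifies its boundary with M_{1/T}, and the restriction of its symplectic form with Tω_{1/T}. As σ → 0,

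α∧(ω_σ+τ dα)³/(1+τ)³ → α∧(dα)³, uniformly in τ ≥ 0.

The boundary orientation of M_σ in the reduced space at level σ varies continuously with σ. At σ = 0 it is the contact orientation, since the Liouville field points outwards. So **W = W_T is a weak filling of (M, ker α) for large T.**

### 5.4 The bLob

Put

N̂ = {(w,x₁,x₂) ∈ N₀×ℂ² : |xᵢ|² = εfᵢ(w), i = 1,2}.

By Lemma 3(b), this is a smooth compact 5-manifold whose only boundary lies over ∂Q. Embed it in ℂ⁷ by (w,x₁,x̄₁,x₂,x̄₂), followed by dilation to the level ρ = Λ.

For small ε we have χ = 1 on the image. So the image lies in {F = 0, μ = 0}. It misses the Γ-charts and is 𝕋-invariant. Hence N = N̂/𝕋 is an embedded connected 4-manifold in M.

The form λ₀ vanishes on the planes {yᵢ = x̄ᵢ}, and dilating by a variable factor multiplies it by a positive function. Thus α|_N is a positive multiple of the pullback of r sin r dθ under N → N₀ → D.

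Away from H₁∪H₂, the map N → N₀ is a trivial circle bundle. Near Hᵢ it is modelled on

Hᵢ×ℂ → Hᵢ×[0,∞), (h,x) ↦ (h,|x|²).

Each Hᵢ is rotation-invariant and transverse to the core of Q. Hence N → D is a submersion along B = {r = 0}, and θ is a submersion on N∖B and on ∂N = {r = π}. The form α vanishes on the fibres of θ, and α|_N is zero exactly at the points of B∪∂N. So **N is a bLob.**

Its binding consists of two 2-spheres, lying over the two arcs of the core between H₁ and H₂. Its closed page is a solid torus minus two open balls.

As a check against Theorem A, the 𝕋-bundle over each binding sphere is the Hopf bundle. By the Duistermaat–Heckman formula, these spheres have nonzero symplectic area in W.

### 5.5 Semipositivity

**Lemma 5.** *For any odd integer d, the integers k can be chosen so that c₁(W) is divisible by d.*

*Proof.* Let Σ ⊂ W be the codimension 2 submanifold created by the cuts. Away from Σ, the bundle Tℂ⁷ splits symplectically into three parts:

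- the pullback of TW;
- a plane trivialised by the generator of 𝕋;
- the normal bundle of X.

By (∗), dF trivialises the last part with a tame complex structure. The group 𝕋 preserves F and has determinant 1 on ℂ⁷. So det TW is trivialised over W∖Σ.

It follows that c₁(W) is an integer combination of the classes dual to the components of Σ. Up to sign, each coefficient is the winding number of this trivialisation around a meridian, relative to a trivialisation over the meridian disc.

A meridian is an orbit of the cutting circle. Along it, the determinant of the linearised flow on Tℂ⁷ winds 8k−j₁−j₂+κ times. Here the integer κ compares the frame of the Γ-chart with the standard frame, and depends only on the chart. The winding is 4k−j₁−j₂ on the normal bundle of X, and zero on the plane of 𝕋. So on TW it is 4k+κ.

The cutting circle fixes Σ and rotates its normal bundle with weight one. Hence the coefficient is ±(4k+κ′), where κ′ depends only on the chart. Since d is odd, there are arbitrarily large k for which d divides 4k+κ′. ∎

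If M is disconnected, join its components by Weinstein 1-handles away from N. This is possible because ω is exact near any finite set of points, so the collar deformation of [MNW] makes the filling strong there. The handles do not affect the divisibility of c₁.

Taking d = 3 proves Theorem B for n = 3.

## 6. Higher dimensions

The contact structure in the next lemma is Presas's fibre sum [P].

**Lemma 6.** *Suppose (W, ω) weakly fills (M, ξ), and N ⊂ M is a bLob. Let Σ₂ be the closed surface of genus 2, with area form σ. For large C, the manifold (W×Σ₂, ω+Cσ) weakly fills a contact structure on M×Σ₂ that contains the bLob N×S¹.*

*Proof.* Bourgeois [B] constructs a contact form β on M×T² that restricts on each fibre to a contact form for ξ. The dβ-orthogonal complement ℋ of ξ in ker β is a connection whose parallel transport preserves ξ.

Over a small disc with polar coordinates (r,ϑ), change the trivialisation by radial parallel transport. Cut this change off through contactomorphisms outside the disc. After rescaling, β = α + H dϑ over the disc, with H = 0 at r = 0. For a form of this shape, the contact condition is ∂_rH > 0. In particular H > 0 for r > 0.

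Take two copies, remove a smaller disc from each, and join them by a neck with coordinates (s,ϑ). On the second copy, both coordinates are reversed. The coefficient of dϑ is then increasing in s at both ends of the neck, negative at one end and positive at the other. Extend it across the neck so that it has positive s-derivative and equals s near s = 0.

This gives a contact form β on M×Σ₂ that still defines ξ on each fibre. Near s = 0 it is α + s dϑ, so N×{s = 0} is a bLob.

Write ω+Cσ+τ dβ in blocks on ker β = ξ⊕ℋ.

- The ξ-block is positively nondegenerate by the weak filling condition, and its inverse is bounded uniformly in τ ≥ 0.
- The mixed block comes only from ω, so it is independent of C and τ.
- Relative to σ, the ℋ-block is C + τg + O(1), with g > 0.

For large C the Schur complement is therefore positive for all τ ≥ 0. This is the weak filling condition. ∎

*Proof of Theorem B.* Given n ≥ 3, take the example of Section 5 with an odd d ≥ n in Lemma 5, and apply Lemma 6 a total of n−3 times. The result is a closed connected contact (2n+1)-manifold that contains a bLob and is weakly filled by W×Σ₂ⁿ⁻³.

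The Chern number of every sphere in this filling is divisible by d, so the filling is semipositive. If the boundary were overtwisted, it would contain a plastikstufe inside a ball [BEM], contradicting Theorem A. Hence it is tight. ∎
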